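\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage[margin=1.1in]{geometry}

\newtheorem{thm}{Theorem}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem*{thm*}{Theorem}
\newtheorem{alemma}{Lemma}
\numberwithin{alemma}{section}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\OO}{\mathbb{O}}
\newcommand{\frc}{\mathfrak{c}}
\newcommand{\frg}{\mathfrak{g}}
\newcommand{\frh}{\mathfrak{h}}
\newcommand{\frl}{\mathfrak{l}}
\newcommand{\frn}{\mathfrak{n}}
\newcommand{\frp}{\mathfrak{p}}
\newcommand{\frs}{\mathfrak{s}}
\newcommand{\calC}{\mathcal{C}}
\newcommand{\calF}{\mathcal{F}}
\newcommand{\calM}{\mathcal{M}}
\newcommand{\calO}{\mathcal{O}}
\newcommand{\calW}{\mathcal{W}}
\newcommand{\calZ}{\mathcal{Z}}
\newcommand{\ann}{\mathrm{ann}}
\DeclareMathOperator{\ex}{ex}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\Hom}{Hom}
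\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Inv}{Inv}
\DeclareMathOperator{\codim}{codim}

\begin{document}

\title{An irredundant form of the cominuscule Horn recursion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Purbhoo and Sottile characterized the non-zero products of Schubert classes on a
cominuscule flag variety by inequalities indexed by non-zero products on smaller
cominuscule flag varieties, and they asked for an irredundant subsystem.
We show that products equal to the class of a point suffice, and that the resulting
inequalities define distinct facets.
For Lagrangian Grassmannians, quadrics, and the two exceptional varieties, our system
is a subset of theirs.
For ordinary and orthogonal Grassmannians we change the list of smaller varieties.
For ordinary Grassmannians a change is unavoidable, as the original list requires
arbitrarily large intersection numbers.
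We also show that the largest violation of the inequalities is the codimension of the
set of translates that meet, and that strict inequalities force a general intersection
to be irreducible.
\end{abstract}
\maketitle

\section*{Introduction}

Let $X_1,\dotsc,X_s$ be Schubert varieties in a cominuscule flag variety $G/P$.
Linear inequalities decide whether the intersection
\begin{equation}\label{E:generic}
  g_1X_1\cap g_2X_2\cap\dotsb\cap g_sX_s
\end{equation}
of general translates is non-empty.
Which of these inequalities are needed?

For the classical Horn inequalities the answer is known.
These were conjectured by Horn~\cite{Ho}, established by Klyachko~\cite{Kly} and by
Knutson and Tao~\cite{KT}, and proved geometrically by Belkale~\cite{Be06}.
They are indexed by the non-zero intersection numbers of smaller Grassmannians.
Belkale~\cite{Be01} showed that those with intersection number one suffice.
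Knutson, Tao, and Woodward~\cite{KTW} showed that these are irredundant, in that they
define distinct facets of the Horn cone.
Belkale and Kumar~\cite{BK06} and Ressayre~\cite{Re} extended the last two results to
the eigenvalue problem for any semisimple group.

Purbhoo and Sottile~\cite{PS} extended the recursion itself to every cominuscule $G/P$.
Let $L$ be a Levi subgroup of $P$.
From the orbits of $L$ in the tangent space of $G/P$ they obtain a set $M(P)$ of
parabolic subgroups $Q\subset L$, each with $L/Q$ cominuscule.
A parabolic subgroup $Q$ determines a subspace $\frc_Q$ of the cotangent space.
A Schubert variety $Y_i$ of $L/Q$ then determines a number $C(X_i,Y_i)$, the dimension
in which a translate of $\frc_Q$ meets the conormal space of $X_i$.
Their theorem is that~\eqref{E:generic} is non-empty exactly when
$\sum_i\codim X_i\leq\dim G/P$ and
\begin{equation}\label{E:intro}
  C(X_1,Y_1)+\dotsb+C(X_s,Y_s)\ \leq\ \dim\frc_Q
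\end{equation}
for all $Q\in M(P)$ and all $Y_1,\dotsc,Y_s$ whose general translates meet.
They asked for an irredundant subset of these inequalities, citing~\cite{Be01,KTW} as
the model, and noted that the problem is open for the Grassmannian as
well~\cite[Remark~8]{PS}.
The results on eigenvalues do not answer this, because~\eqref{E:intro} is not an
eigenvalue inequality.

Here is a summary of our main results (Theorems~\ref{T:main} and~\ref{T:Gr}).

\begin{thm*}
Let $G/P$ be cominuscule.
\begin{enumerate}
\item[(a)] The intersection~\eqref{E:generic} is non-empty if and only if
 $\sum_i\codim X_i\leq\dim G/P$ and~\eqref{E:intro} holds whenever $Q$ is maximal, $L/Q$
 is cominuscule, and general translates of $Y_1,\dotsc,Y_s$ meet in exactly one point.
 For $s\geq3$, these inequalities define distinct facets.
\item[(b)] If $G/P$ is neither an ordinary nor an orthogonal Grassmannian, then the
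 subgroups $Q\in M(P)$ suffice in {\rm(a)}.
\item[(c)] For ordinary Grassmannians, the inequalities with $Q\in M(P)$ cease to be
 sufficient if any fixed bound is imposed on the intersection number of
 $Y_1,\dotsc,Y_s$.
\end{enumerate}
\end{thm*}

Part (b) answers the question of Purbhoo and Sottile for those varieties, with
irredundancy understood as in~\cite{KTW}.
In particular it gives an irredundant Horn recursion for the Littlewood--Richardson
coefficients of Schur $P$- and $Q$-functions.
Part (c) shows that the same answer is false for the Grassmannian, where (a) recovers
the classical system.

We prove (a) in a quantitative form: the largest amount by which an inequality fails
equals the codimension of the set of $(g_1,\dotsc,g_s)$ for which~\eqref{E:generic} is
non-empty.
For Grassmannians this is a case of Schofield's formula for the generic dimension of
$\Ext^1$ between quiver representations~\cite{Sc}.
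At the other extreme, if all the inequalities of Purbhoo and Sottile are strict,
then~\eqref{E:generic} is irreducible (Theorem~\ref{T:strict}).

The proof begins with the transversality argument of~\cite[\S\S3.1--3.2]{PS}.
As in~\cite{Be01}, intersection number one comes from the uniqueness of an extremal
object.
To obtain uniqueness we regard the two sides of~\eqref{E:intro} as functions of an
arbitrary subspace of the cotangent space.
Their difference is then supermodular, so the subspaces that maximize it are closed
under intersection.

Section~\ref{S:one} fixes notation.
Section~\ref{S:two} states the results precisely and translates them into linear
algebra, and Section~\ref{S:three} proves the main theorem.
Section~\ref{S:four} proves (c), using facts about quivers from the Appendix.
Section~\ref{S:five} treats strict inequalities.
Section~\ref{S:six} compares our system with others and says what remains undecided.

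\section{Notation and background}\label{S:one}

We work over $\CC$.
Numbered statements of~\cite{PS} are cited from its arXiv version.

\subsection{Schubert positions and tangent spaces}
The facts recalled here are in~\cite[\S\S1, 2, and 4]{PS}.
Let $G$ be a simple group, and let $H\subset B\subset P$ be a maximal torus, a Borel
subgroup, and a parabolic subgroup.
(A product of flag varieties is treated one factor at a time.)
The roots of $B$ are taken to be negative.
Let $L\supset H$ be the Levi subgroup of $P$ and set $B_L:=B\cap L$.

We assume that $X:=G/P$ is \emph{cominuscule}, meaning that the unipotent radical $N_P$
is abelian.
Then $N_P$ acts trivially on the tangent space $V:=\frg/\frp$ and on its dual, the
nilradical $\frn$ of $\frp$.
These are irreducible $L$-modules on which every simple factor of $L$ acts
non-trivially, and $L$ has finitely many orbits in $V$.
Write $\Phi(V)$ for the poset of weights of $V$.

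For a minimal coset representative $\pi\in W^P$, let $X^\circ_\pi:=B\pi P/P$ and let
$X_\pi$ be its closure.
The tangent space $T_\pi\subset V$ of $\pi^{-1}X^\circ_\pi$ at $eP$ is $B_L$-stable, and
every $B_L$-stable subspace of $V$ arises in this way.
Let $\Inv^c(\pi)$ be the set of weights of $V/T_\pi$.
The translates of $X^\circ_\pi$ through $eP$ are the $p\pi^{-1}X^\circ_\pi$ with $p\in P$,
so their tangent spaces are the $lT_\pi$ with $l\in L$.

A \emph{Schubert position} is a list $\pi=(\pi_1,\dotsc,\pi_s)$ of elements of $W^P$.
It is \emph{feasible} if general translates of the $X_{\pi_i}$ meet, and
\emph{top-degree} if their codimensions add up to $\dim X$.
The \emph{intersection number} of a top-degree position is the number of points in a
general intersection.
A position has \emph{multiplicity one} if it is top-degree with intersection number $1$.
We use the same terms for positions $\lambda=(\lambda_1,\dotsc,\lambda_s)$ on $L/Q$, where
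$Q\supset B_L$ is a parabolic subgroup of $L$.

\subsection{Faces}
Let $\frc_Q\subset\frn$ be the subspace fixed by the unipotent radical of $Q$.
This is the center of the nilradical of $QN_P$, and its dual is the space called
$\mathfrak{z}$ in~\cite{PS}.
Let $\Phi_Q\subset\Phi(V)$ be the set of weights of that dual.
It consists of the weights that are largest on a dominant coweight of $L$ defining $Q$.
For this reason we call
\[
  \frc(q)\ :=\ l\,\frc_Q\,,\qquad q=lQ\in L/Q\,,
\]
a \emph{face} of $\frn$.
Note that $\frc_L=\frn$, while $0\neq\frc_Q\neq\frn$ for $Q\neq L$.

\begin{prop}[{\cite[Lemma A.7, Corollary A.9, and \S4]{PS}}]\label{P:PS}
Suppose that $v\in V$ is non-zero and is not in the dense orbit.
Then the stabilizer of\/ $\frl\cdot v$ is a parabolic subgroup $lQl^{-1}$ of $L$, the
variety $L/Q$ is cominuscule, and the annihilator $(\frl\cdot v)^\ann$ is the face
$l\,\frc_Q$.
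\end{prop}

Let $M(P)$ be the set of subgroups $Q\supset B_L$ that arise in Proposition~\ref{P:PS}.
They are listed in Table~\ref{Ta:one}, where $K$ is the kernel of $v$ and $D$ is its
cokernel.

\begin{table}[htb]
\small
\begin{tabular}{|c|c|l|l|}\hline
$X$ & $V$ & $L/Q$ for $Q\in M(P)$ & face\\\hline\hline
$\Gr(k,k{+}m)$ & $\Hom(E,F)$ & $\Gr(k{-}r,k)\times\Gr(r,m)$, \ $0<r<k,m$ & $K\otimes D^*$\\\hline
$LG(n)$ & $S^2E^*$ & $\Gr(j,n)$, \ $0<j<n$ & $S^2K$\\\hline
$OG(n)$ & $\wedge^2E^*$ & $\Gr(j,n)$, \ $1<j<n$, \ $n-j$ even & $\wedge^2K$\\\hline
quadric $Q^n$ & $\CC^n$ & $Q^{n-2}$ & dimension $1$\\\hline
$\OO\PP^2$ & $\CC^{16}$ & $OG(5)$ & dimension $5$\\\hline
$G_\omega(\OO^3,\OO^6)$ & $\CC^{27}$ & $\OO\PP^2$, twice & dimensions $10$, $1$\\\hline
\end{tabular}\medskip
\caption{The faces used by Purbhoo and Sottile.}\label{Ta:one}
\end{table}

Let $C(P)$ be the set of maximal parabolic subgroups $Q\supset B_L$ of $L$ with $L/Q$
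cominuscule.
By the table, $M(P)\subset C(P)$ unless $X$ is an ordinary Grassmannian.
(We count $Q^4$ as $\Gr(2,4)$.)

\subsection{Transversality along an orbit}
Subspaces of a vector space are \emph{transverse} if the codimension of their
intersection is the sum of their codimensions.
The next lemma is the argument of~\cite[\S3.2]{PS}, stated so that we may use it twice.

\begin{lemma}\label{L:orbit}
Let a connected algebraic group $A$ act with finitely many orbits on a smooth variety
$Z$, and let $Z_1,\dotsc,Z_s\subset Z$ be smooth and locally closed.
For general $a_1,\dotsc,a_s\in A$ and every $z\in\bigcap_ia_iZ_i$, the subspaces
$U\cap T_z(a_iZ_i)$ are transverse in $U:=T_z(A\cdot z)$.
\end{lemma}

\begin{proof}
For each orbit $O$, partition each $O\cap Z_i$ into finitely many smooth locally closed
pieces.
By Kleiman's theorem~\cite{Kl}, general translates of any $s$ of these pieces are
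transverse in $O$ at all their common points.
The tangent space of the $i$th translated piece through $z$ lies in $U\cap T_z(a_iZ_i)$,
and transverse subspaces remain transverse when they are enlarged.
\end{proof}

\section{Deficiency and statement of results}\label{S:two}

\subsection{Statement of results}
For positions $\pi$ on $X$ and $\lambda$ on $L/Q$, define the \emph{excess}
\[
  \ex_Q(\pi,\lambda)\ :=\
  \sum_{i=1}^s\bigl|\Inv^c(\pi_i)\cap\lambda_i\Phi_Q\bigr|\ -\ |\Phi_Q|\,.
\]
By~\cite[Lemma 20]{PS}, the inequality~\eqref{E:intro} is
\begin{equation}\label{E:ineq}
  \ex_Q(\pi,\lambda)\ \leq\ 0\,.
\end{equation}
When $Q=L$ there is one position $\lambda$, it has multiplicity one, and~\eqref{E:ineq} is
the \emph{codimension inequality} $\sum_i\codim X_{\pi_i}\leq\dim X$.
The \emph{Purbhoo--Sottile system} consists of the inequalities~\eqref{E:ineq} with
$Q\in M(P)\cup\{L\}$ and $\lambda$ feasible and top-degree.

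Following~\cite[Remark 22]{PS}, let $\calO$ be the polytope of order-preserving functions
$\Phi(V)\to[0,1]$.
Its integer points are the indicator functions of the sets $\Inv^c(\pi)$.
For $f=(f_1,\dotsc,f_s)\in\calO^s$ put
\[
  \ex_Q(f,\lambda)\ :=\ \sum_{i=1}^s\ \sum_{\beta\in\lambda_i\Phi_Q}f_i(\beta)\ -\ |\Phi_Q|\,.
\]
This makes~\eqref{E:ineq} a linear inequality on $\calO^s$.
The \emph{feasibility polytope} is the subset of $\calO^s$ defined by the
Purbhoo--Sottile system.

Finally, the \emph{deficiency} $d(\pi)$ is the codimension in $G^s$ of the closed set of
all $(g_1,\dotsc,g_s)$ for which $\bigcap_ig_iX_{\pi_i}\neq\emptyset$.
Thus $\pi$ is feasible exactly when $d(\pi)=0$.

\begin{thm}\label{T:main}
Let $\calM=C(P)$.
If $X$ is neither an ordinary nor an orthogonal Grassmannian, we may instead let
$\calM=M(P)$.
Let $\Sigma$ be the set of pairs $(Q,\lambda)$ with $Q\in\calM\cup\{L\}$ and $\lambda$ of
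multiplicity one on $L/Q$.
\begin{enumerate}
\item[(i)] For every Schubert position $\pi$ on $X$,
 \[
   d(\pi)\ =\ \max\Bigl(0,\ \max_{(Q,\lambda)\in\Sigma}\ex_Q(\pi,\lambda)\Bigr)\,.
 \]
 In particular, $\pi$ is feasible if and only if~\eqref{E:ineq} holds for all
 $(Q,\lambda)\in\Sigma$.
\item[(ii)] Let $s\geq3$ and $(Q,\lambda)\in\Sigma$.
 There is a point $f\in\calO^s$ with $\ex_Q(f,\lambda)>0$ and with
 $\ex_{Q'}(f,\lambda')\leq0$ for every other pair in which $Q'\in C(P)\cup\{L\}$ and
 $\lambda'$ is feasible and top-degree.
\end{enumerate}
\end{thm}

By (ii), the inequalities indexed by $\Sigma$ define distinct facets of the polytope
they cut out of $\calO^s$.
When $\calM=M(P)$ they also define distinct facets of the feasibility polytope.

The next result shows that ordinary Grassmannians must be excluded when $\calM=M(P)$.
We index their Schubert varieties by partitions in the usual way, writing $a^b$ for $b$
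parts equal to $a$.

\begin{thm}\label{T:Gr}
For $t\geq1$, consider the position on $\Gr(12t{+}3,\,27t{+}6)$ given by
\[
  \pi_1=\bigl((10t{+}1)^{4t+1},\,(5t{+}1)^{4t+1}\bigr)\,,\qquad
  \pi_2=\pi_3=\bigl((10t{+}3)^{4t},\,(5t{+}3)^{4t+1}\bigr)\,.
\]
It is infeasible, and it violates exactly nine inequalities of the Purbhoo--Sottile
system.
Six of these have intersection number $t$, and three have intersection number $t+1$.
\end{thm}

Every sufficient subsystem contains one of these nine inequalities.
Hence the feasibility polytopes of Grassmannians have facets with arbitrarily large
intersection numbers.

\begin{thm}\label{T:strict}
If $\pi$ satisfies every inequality of the Purbhoo--Sottile system strictly, then
general translates of the $X_{\pi_i}$ meet in an irreducible variety.
\end{thm}

\subsection{Tight subspaces}\label{S:tight}
Fix $\pi$ and general elements $l_1,\dotsc,l_s\in L$, and set
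\[
  T_i:=l_iT_{\pi_i}\subset V\,,\qquad N_i:=T_i^\ann\subset\frn\,,\qquad
  T:=T_1\cap\dotsb\cap T_s\,.
\]

\begin{lemma}\label{L:local}
The deficiency $d(\pi)$ is the dimension of the kernel of the sum map
$\bigoplus_iN_i\to\frn$.
Equivalently, $d(\pi)=\sum_i\dim N_i+\dim T-\dim V$.
\end{lemma}

\begin{proof}
The incidence variety
\begin{equation}\label{E:incidence}
  \calZ\ :=\ \{(g,x)\in G^s\times X\mid x\in g_iX^\circ_{\pi_i}\text{ for all }i\}
\end{equation}
is a homogeneous bundle over $X$ with fiber $\prod_iP\pi_i^{-1}B$.
It is therefore smooth, irreducible, and dense in the incidence variety of the closures
$X_{\pi_i}$.
By generic smoothness, $d(\pi)$ is the dimension of the cokernel of the differential of
$\calZ\to G^s$ at a general point.
We may take $x=eP$, so that the tangent spaces of the cells are the $T_i$.
The tangent space of $\calZ$ then consists of the $(\xi_1,\dotsc,\xi_s,w)\in\frg^s\times V$
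such that $\xi_i$ and $w$ have the same image in $V/T_i$ for each $i$.
So the cokernel is that of $V\to\bigoplus_iV/T_i$, which is the transpose of the sum map.
\end{proof}

For an arbitrary subspace $\frs\subset\frn$, put
\[
  \ex(\frs)\ :=\ \sum_{i=1}^s\dim(N_i\cap\frs)\ -\ \dim\frs\,.
\]
Call $\frs$ \emph{tight} if $\ex(\frs)=d(\pi)$.

\begin{lemma}\label{L:tight}\
\begin{enumerate}
\item[(i)] $\ex(\frs)\leq d(\pi)$ for every $\frs$.
\item[(ii)] The intersection of two tight subspaces is tight.
\item[(iii)] If $T\subset U\subset V$ and the subspaces $U\cap T_i$ are transverse in $U$,
 then $U^\ann$ is tight.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) The kernel of $\bigoplus_i(N_i\cap\frs)\to\frs$ has dimension at least $\ex(\frs)$,
and it lies in the kernel of Lemma~\ref{L:local}.

(ii) Since $N_i\cap(\frs+\frs')$ contains $(N_i\cap\frs)+(N_i\cap\frs')$, we have
\[
  \ex(\frs\cap\frs')+\ex(\frs+\frs')\ \geq\ \ex(\frs)+\ex(\frs')\,.
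\]
If the right side is $2d(\pi)$, then both terms on the left equal $d(\pi)$, by (i).

(iii) Let $c_i$ be the codimension of $U\cap T_i$ in $U$.
The hypotheses give $\sum_ic_i=\dim U-\dim T$.
The space $N_i\cap U^\ann=(T_i+U)^\ann$ has dimension $\dim N_i-c_i$.
Hence
\[
  \ex(U^\ann)\ =\ \sum_i\dim N_i-(\dim U-\dim T)-(\dim V-\dim U)\ =\ d(\pi)\,.\qedhere
\]
\end{proof}

\subsection{Positions of faces}
For a position $\lambda$ on $L/Q$, let
\[
  \Omega_\lambda\ :=\ \bigcap_{i=1}^s l_iB_L\lambda_iQ/Q\,.
\]
These sets partition $L/Q$.
By Kleiman's theorem, $\Omega_\lambda$ is non-empty exactly when $\lambda$ is feasible.
It is then dense in the intersection of the translated Schubert varieties, and its
closure represents the product of their classes.
In particular, $\lambda$ has multiplicity one exactly when $\Omega_\lambda$ is one point.

\begin{lemma}\label{L:position}
Let $\lambda$ be a feasible position on $L/Q$.
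\begin{enumerate}
\item[(i)] If $q\in\Omega_\lambda$, then $\ex(\frc(q))=\ex_Q(\pi,\lambda)$.
 Consequently $\ex_Q(\pi,\lambda)\leq d(\pi)$.
\item[(ii)] Suppose that $\overline{\Omega}_\lambda$ has degree $n$ in some projective
 embedding of $L/Q$.
 Then there is a feasible top-degree position $\mu$ with intersection number at most $n$
 and with $\ex_Q(\pi,\mu)\geq\ex_Q(\pi,\lambda)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Write $q=l_ib_i\lambda_iQ$ with $b_i\in B_L$.
As $B_L$ preserves $T_{\pi_i}$,
\[
  \dim\bigl(N_i\cap\frc(q)\bigr)\ =\ \dim\bigl(T_{\pi_i}^\ann\cap\lambda_i\frc_Q\bigr)
  \ =\ \bigl|\Inv^c(\pi_i)\cap\lambda_i\Phi_Q\bigr|\,.
\]
Now sum over $i$ and use Lemma~\ref{L:tight}(i).

(ii) Let $h$ be the hyperplane class and $j=\dim\Omega_\lambda$, and write $\sigma_\nu$ for
the Schubert classes of $L/Q$.
By Chevalley's formula, $h^j\sigma_{\lambda_1}$ is a non-negative integer combination of
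classes $\sigma_\nu$ with $\nu\leq\lambda_1$ in the Bruhat order.
Since $\int h^j\sigma_{\lambda_1}\dotsm\sigma_{\lambda_s}=n$, one of the positions
$\mu=(\nu,\lambda_2,\dotsc,\lambda_s)$ has intersection number between $1$ and $n$.
The function $q\mapsto\dim(N_1\cap\frc(q))$ is upper semicontinuous, so replacing
$\lambda_1$ by $\nu$ does not decrease the excess.
\end{proof}

\section{Proof of Theorem~\ref{T:main}}\label{S:three}

By Lemma~\ref{L:position}(i), to prove part (i) we may assume that $d(\pi)>0$, and we must
find a pair in $\Sigma$ with excess $d(\pi)$.
We first find a tight face.
We then give two ways to pass from a tight face to a position of multiplicity one, and
check that they cover all cases.

\subsection{Existence of a tight face}
Let $O$ be the $L$-orbit in $V$ that meets $T$ in a dense open subset.

\begin{prop}\label{P:exists}
For every $v\in O\cap T$, the subspace $(\frl\cdot v)^\ann$ is tight.
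\end{prop}

\begin{proof}
A neighborhood of $v$ in $T$ lies in $O$, so $T$ lies in the tangent space
$U:=\frl\cdot v$ of $O$.
By Lemma~\ref{L:orbit} for the action of $L$ on $V$, the subspaces $U\cap T_i$ are
transverse in $U$.
Apply Lemma~\ref{L:tight}(iii).
\end{proof}

Since $\ex(0)=0<d(\pi)$, the orbit $O$ is not dense.
So either $O=\{0\}$ and $\frn$ is tight, or Proposition~\ref{P:PS} gives a tight face with
$Q\in M(P)$.
Together with Lemma~\ref{L:position}, this already recovers~\cite[Theorem 4]{PS}, without
the induction used there.

\subsection{Two criteria for multiplicity one}
We continue to assume that $d(\pi)>0$.

\begin{lemma}\label{L:smallest}
Let $\calM'$ be a set of maximal parabolic subgroups of $L$, and let $\calF$ be the set of
faces $l\,\frc_Q$ with $l\in L$ and $Q\in\calM'\cup\{L\}$.
Suppose that $\calF\cup\{0\}$ is closed under intersection and that some member of $\calF$
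is tight.
Then $\ex_Q(\pi,\lambda)=d(\pi)$ for some $Q\in\calM'\cup\{L\}$ and some $\lambda$ of
multiplicity one.
\end{lemma}

\begin{proof}
Let $\frc(q)$ be a tight member of $\calF$ of least dimension, with
$q\in\Omega_\lambda\subset L/Q$.
If $q'\in\Omega_\lambda$, then $\frc(q')$ is tight by Lemma~\ref{L:position}(i), and so
$\frc(q)\cap\frc(q')$ is tight by Lemma~\ref{L:tight}(ii).
This intersection is non-zero because $d(\pi)>0$.
It therefore lies in $\calF$, and minimality gives $\frc(q')=\frc(q)$.

If $Q\neq L$, then $\frc_Q$ is a proper non-zero subspace of the irreducible module
$\frn$, so its stabilizer is exactly the maximal subgroup $Q$.
Thus $q'=q$ in every case, and $\Omega_\lambda$ is one point.
\end{proof}

\begin{lemma}\label{L:linear}
Let $v_0$ span the $B_L$-stable line of $V$, and suppose that the stabilizer $Q$ of this
line is maximal.
If $O=L\cdot v_0$, then $Q\in M(P)$ and $\ex_Q(\pi,\lambda)=d(\pi)$ for some $\lambda$ of
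multiplicity one.
\end{lemma}

\begin{proof}
The subspace $\frl\cdot v_0$ is proper, non-zero, and $Q$-stable.
So $Q$ is its stabilizer, $Q\in M(P)$, and $\frc_Q=(\frl\cdot v_0)^\ann$.

Identify $L/Q$ with the projectivization of $O$.
It is closed in $\PP(V)$, so it contains $\PP(T)$.
Let $\lambda$ be the position of a general point of $\PP(T)$.
Then $\PP(T)\subset\overline{\Omega}_\lambda$, and $\ex_Q(\pi,\lambda)=d(\pi)$ by
Proposition~\ref{P:exists}.
The set $\PP(T_i)$ is stable under $l_iB_Ll_i^{-1}$ and meets the cell
$l_iB_L\lambda_iQ/Q$, so it contains that cell.
Hence $\overline{\Omega}_\lambda=\PP(T)$, which has degree $1$.
Apply Lemma~\ref{L:position}.
\end{proof}

\subsection{Proof of Theorem~\ref{T:main}(i)}
If $\frn$ is tight we take $Q=L$.
Otherwise we go through Table~\ref{Ta:one}.

\subsubsection*{Lagrangian Grassmannians}
The faces for $Q\in M(P)\cup\{L\}$ are the spaces $S^2K$ for all non-zero $K\subset E$, and
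one of them is tight.
As $S^2K\cap S^2K'=S^2(K\cap K')$, Lemma~\ref{L:smallest} applies with $\calM'=M(P)$.

\subsubsection*{Orthogonal Grassmannians}
Let $\calF$ consist of the spaces $\wedge^2K$ with $\dim K\geq2$, whatever the parity of
the codimension of $K$.
For $K\neq E$ this is the face of the stabilizer of $K$, which is conjugate to a member
of $C(P)$.
One of these faces is tight, and $\wedge^2K\cap\wedge^2K'=\wedge^2(K\cap K')$.
So Lemma~\ref{L:smallest} applies.

\subsubsection*{Quadrics and the exceptional varieties}
Here the stabilizer of $\CC v_0$ is maximal.
For the quadrics and for $\OO\PP^2$, the only non-zero orbit that is not dense is
$L\cdot v_0$, and Lemma~\ref{L:linear} applies.
For $G_\omega(\OO^3,\OO^6)$ there is one further orbit, and its faces are lines.
Distinct lines meet in $0$, so Lemma~\ref{L:smallest} applies to that orbit.
All the subgroups used lie in $M(P)$.

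\subsubsection*{Ordinary Grassmannians}
This case is known from~\cite{Be01,Sc}, and we include the short argument.
The spaces $K\otimes F^*$ with $K\subset E$ are closed under intersection, and the
non-zero ones are faces for subgroups in $C(P)\cup\{L\}$.
By Lemma~\ref{L:smallest} it is enough to show that one of them is tight.
We use induction on $\dim E$.

Proposition~\ref{P:exists} gives a tight face $E'\otimes D^*$ with $0\neq E'\subsetneq E$.
The elements $l_i$ determine complete flags in $E$ and $F$, and hence in $E'$.
The space $N_i\cap(E'\otimes F^*)$ is stable under the Borel subgroup fixing the $i$th
flags of $E'$ and $F$.
These spaces are therefore conormal spaces for a position $\pi'$ on a smaller
Grassmannian.

The flags in $E'$ need not be general.
However, $\ex(E'\otimes D^*)$ is unchanged when they are replaced by general ones, so
$d(\pi')\geq d(\pi)$ by Lemma~\ref{L:tight}(i).
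By induction, for general flags in $E'$ and $F$ there is a subspace $K\subset E'$ with
$\ex(K\otimes F^*)\geq d(\pi)$.
The existence of such a $K$ is a closed condition on the flags, so it holds for our
flags too.
Then $K\otimes F^*$ is tight.\qed

\subsection{Proof of Theorem~\ref{T:main}(ii)}
We restrict the inequalities to a slice of $\calO^s$ on which they become eigenvalue
inequalities for the semisimple part $L^{ss}$ of $L$.

Let $\frh_+$ be the dominant chamber of $L^{ss}$, which parametrizes the adjoint orbits of
its compact form.
The \emph{eigencone} $\Gamma\subset\frh_+^s$ consists of the lists $(h_1,\dotsc,h_s)$ whose
orbits contain elements with sum zero.
For a maximal parabolic subgroup $Q$ with fundamental weight $\omega_Q$, put
\[
  \phi_{Q,\lambda}(h)\ :=\ \sum_{i=1}^s(\lambda_i\omega_Q)(h_i)\,.
\]

\begin{prop}[{\cite{BS,BK06,Re}}]\label{P:eigencone}
Let $s\geq3$.
Then $\Gamma$ is a polyhedral cone with non-empty interior, and
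$\phi_{Q,\lambda}\leq0$ on $\Gamma$ for every feasible top-degree $\lambda$.
If $L/Q$ is cominuscule and $\lambda$ has multiplicity one, then $\phi_{Q,\lambda}$ vanishes
on a facet of\/ $\Gamma$ that meets the interior of\/ $\frh_+^s$.
\end{prop}

The last assertion is Ressayre's irredundancy theorem, due to~\cite{KTW} in type $A$.
It is stated for the Belkale--Kumar product, which is the cup product when $L/Q$ is
cominuscule.

For $h\in\frh_+^s$ and small $\varepsilon>0$, define $f\in\calO^s$ by
\[
  f_i(\beta)\ :=\ \frac1s+\varepsilon\,\beta(h_i)\,.
\]
The sum of all weights of $V$ vanishes on $\frh_+$, so the codimension inequality holds
with equality at $f$.

Let $Q\in C(P)$.
The sum of the weights in $\Phi_Q$ is fixed by the Weyl group of $Q$, so it restricts to a
multiple $a_Q\omega_Q$ on $\frh_+$.
On the fundamental coweight of $Q$, the weights of $V$ have average zero and are not all
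equal, and those in $\Phi_Q$ are the largest.
Thus $a_Q>0$, and
\begin{equation}\label{E:slice}
  \ex_Q(f,\lambda)\ =\ \varepsilon\,a_Q\,\phi_{Q,\lambda}(h)\,.
\end{equation}

Suppose that $\lambda$ has multiplicity one, and choose $h$ in the relative interior of
the corresponding facet of $\Gamma$.
The rays through the weights $\lambda_i\omega_Q$ determine $Q$ and $\lambda$, so no other
$\phi_{Q',\lambda'}$ is a positive multiple of $\phi_{Q,\lambda}$.
Hence $\phi_{Q',\lambda'}(h)<0$ for all other feasible top-degree pairs.
Move $h$ slightly out of $\Gamma$, staying in $\frh_+^s$.
By~\eqref{E:slice}, the resulting $f$ violates only the inequality of $(Q,\lambda)$.

For the codimension inequality, take $h$ in the interior of $\Gamma$ and add a small
positive constant to $f_1$.\qed

\section{Large intersection numbers on the Grassmannian}\label{S:four}

We prove Theorem~\ref{T:Gr}.
The faces $K\otimes D^*$ of Table~\ref{Ta:one} have $\codim K=\dim\ker(F\to D)$, and this
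condition is not preserved by intersection.
In our example the smallest tight face fails it, and the tight faces that satisfy it
form a rational curve of large degree.

\subsection{Flags as quiver representations}
Consider the quiver of type $\widetilde E_6$ with a central vertex $c$ and three arms
\[
  x_i\longrightarrow y_i\longrightarrow c\,,\qquad i=1,2,3\,.
\]
Its Euler form is $\langle M,N\rangle=\dim\Hom(M,N)-\dim\Ext^1(M,N)$.
A representation $M$ whose arrows are injective is a vector space $M_c$ with three flags
$M_{x_i}\subset M_{y_i}\subset M_c$.
Write $\gr_{i1}M$, $\gr_{i2}M$, $\gr_{i3}M$ for the successive quotients of the $i$th flag,
beginning with $M_{x_i}$.

Given two such representations $E$ and $F$, let $T_i\subset\Hom(E_c,F_c)$ consist of the
maps that respect the $i$th flags.
This is the tangent space of a Schubert cell, for any complete flags that refine the
given ones.
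If $e_j=\dim\gr_{ij}E$ and $f_j=\dim\gr_{ij}F$, its partition is
\begin{equation}\label{E:partition}
  \bigl((f_2+f_3)^{e_1},\ f_3^{\,e_2}\bigr)\,.
\end{equation}
Expanding the Euler form in terms of dimension vectors gives
\[
  \langle E,F\rangle\ =\ \dim E_c\dim F_c-\sum_i\codim T_i\,.
\]

Subspaces $K_c\subset E_c$ and $C_c\subset F_c$, with their induced flags, give
subrepresentations $K\subset E$ and $C\subset F$.
Put $D:=F/C$.
A subspace of a space with one flag has a complement compatible with that flag.
So the image of $T_i$ in $\Hom(K_c,D_c)$ consists of all maps that respect the $i$th
induced flags.
Its annihilator is $N_i\cap(K_c\otimes D_c^*)$, and therefore
\begin{equation}\label{E:euler}
  \ex(K_c\otimes D_c^*)\ =\ -\langle K,D\rangle\,.
\end{equation}

\subsection{Proof of Theorem~\ref{T:Gr}}
In the Appendix we construct representations $K_0$, $D_0$, and $S$ with injective arrows,
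whose graded pieces have the following dimensions.
\begin{equation}\label{E:dims}
\begin{array}{c|c|c}
 & \text{flag }1 & \text{flags }2\text{ and }3\\\hline
 K_0 & (3t,\ 3t{+}1,\ 3t{+}1) & (3t,\ 3t{+}1,\ 3t{+}1)\\
 D_0 & (3t,\ 3t,\ 3t{+}1) & (3t,\ 3t,\ 3t{+}1)\\
 S & (t{+}1,\ t,\ t) & (t,\ t,\ t{+}1)
\end{array}
\end{equation}
Set
\begin{equation}\label{E:EF}
  E\ :=\ K_0\oplus S\,,\qquad F\ :=\ D_0\oplus(S\otimes\CC^2)\,.
\end{equation}
Then $\dim E_c=12t+3$ and $\dim F_c=15t+3$, and~\eqref{E:partition} gives the partitions
of the theorem.

By Lemma~\ref{L:ext}, neither $E$ nor $F$ has self-extensions, so each has a dense orbit
among representations of its dimension vector.
Up to the action of $L$, general complete flags are therefore general refinements of the
flags of $E$ and $F$.
Such a refinement is a general complete flag in each graded piece.

We have $\langle E,F\rangle=1$, so the codimension inequality holds.
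For $Q\in M(P)$, a point of $L/Q$ is a pair $(K_c,C_c)$ with $\codim K_c=\dim C_c>0$.
By~\eqref{E:euler} and Lemma~\ref{L:sub}, a face of this kind with positive excess has
\begin{equation}\label{E:curve}
  K=K_0\qquad\text{and}\qquad C=S\otimes U\quad\text{for a line }U\subset\CC^2\,.
\end{equation}
Conversely, each of these pairs has excess $-\langle K_0,D_0\oplus S\rangle=1$.
So $\pi$ is infeasible.
By Lemma~\ref{L:position}(i), the curve~\eqref{E:curve} is the union of the sets
$\Omega_\lambda$ over all feasible $\lambda$ whose inequality is violated.

It remains to partition this curve by Schubert position.
The position of $K_0$ is constant.
The position of $S_c\otimes U$ amounts to the positions of its nine graded pieces
$\gr_{ij}S\otimes U\subset\gr_{ij}F$.
Put $b_{ij}:=\dim\gr_{ij}S\geq1$.
The map
\[
  \PP^1\ \longrightarrow\ \Gr(b_{ij},\gr_{ij}F)\,,\qquad U\ \longmapsto\ \gr_{ij}S\otimes U\,,
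\]
pulls the tautological bundle back to $\mathcal{O}_{\PP^1}(-1)^{\oplus b_{ij}}$, so it has
degree $b_{ij}$.
By Kleiman's theorem it sends exactly $b_{ij}$ points to the Schubert cell of codimension
one, and all other points to the dense cell.
The nine flags are general and independent, so these nine finite sets are disjoint.

Thus the curve consists of one infinite set $\Omega_\lambda$, whose position is not
top-degree, and nine finite sets $\Omega_\lambda$ of cardinalities $b_{ij}$.
By~\eqref{E:dims}, six of these numbers are $t$ and three are $t+1$.\qed

\section{Strict inequalities}\label{S:five}

We prove Theorem~\ref{T:strict} by studying pairs of points in the intersection, as
Sottile and White~\cite{SW} do to prove double transitivity of Galois groups.
For connectedness theorems under hypotheses of a different kind, see Debarre~\cite{De}.

The hypothesis implies that $\pi$ is feasible and that
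$Y(g):=\bigcap_ig_iX^\circ_{\pi_i}$ has positive dimension for general $g$.
Since $Y(g)$ is smooth and is dense in $\bigcap_ig_iX_{\pi_i}$, it suffices to show that it
is connected.

Restrict the incidence variety $\calZ$ of~\eqref{E:incidence} to a dense open subset of
$G^s$ over which it is smooth and topologically locally trivial.
Over this subset, let
\[
  \calZ_2\ :=\ \{(g,x,y)\mid x,y\in Y(g)\}\,.
\]
The triples with $x$ and $y$ in the same component of $Y(g)$ form a non-empty open and
closed subset.
So it suffices to show that $\calZ_2$ is irreducible.

The group $G$ has finitely many orbits on $X\times X$.
Let $\Theta$ be the dense one.
Its stabilizers are intersections of two parabolic subgroups, hence connected.
For $(x,y)\in\Theta$, the set of $g_i$ with $x,y\in g_iX^\circ_{\pi_i}$ is the preimage of
$\Theta\cap(X^\circ_{\pi_i}\times X^\circ_{\pi_i})$ under $g_i\mapsto g_i^{-1}(x,y)$.
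It is therefore irreducible or empty, and the same follows for the part of $\calZ_2$ over
$\Theta$.
We finish by showing that every component $\calC$ of $\calZ_2$ meets this part.

Let $(g,x,y)$ be a general point of $\calC$, and suppose that $(x,y)\notin\Theta$.
We have $x\neq y$ because $\dim Y(g)>0$.
Both projections $\calC\to\calZ$ are smooth, so $(g,x)$ and $(g,y)$ are general points of
$\calZ$.
Translating $x$ to $eP$ puts us in the setting of Section~\ref{S:tight}, with
$T=T_xY(g)$.

Let $P_y$ be the stabilizer of $y$, and let $U:=T_x(P_y\cdot x)$.
A dense open subset of $\calC$ lies over a single orbit in $X\times X$.
So a neighborhood of $x$ in $Y(g)$ lies in $P_y\cdot x$, and $T\subset U$.
The cells $g_iX^\circ_{\pi_i}$ are general $P_y$-translates of cells through $y$.
By Lemma~\ref{L:orbit} for the action of $P_y$ on $X$, the subspaces $U\cap T_i$ are
transverse in $U$.
Lemma~\ref{L:tight}(iii) now gives $\ex(U^\ann)=0$.

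We claim that $U^\ann$ is a face.
Identify $V$ with the opposite nilradical.
Every $P$-orbit in $X$ has $eP$ in its closure, so it meets the open cell $\exp(V)P/P$.
Write $y=p\exp(v)P$ with $p\in P$ and $v\in V$.
Since $[v,\frn]\subset\frl$, the image of $\operatorname{Ad}(\exp v)\frp$ in $V$ is
\[
  [v,\frl]+[v,[v,\frn]]\ =\ \frl\cdot v\,.
\]
Hence $U=\frl\cdot(pv)$.
We have $U\neq0$ since $x\neq y$, and $U\neq V$ since $(x,y)\notin\Theta$.
By Proposition~\ref{P:PS}, $U^\ann$ is a face for some $Q\in M(P)$.
Lemma~\ref{L:position} then gives a feasible top-degree $\mu$ with $\ex_Q(\pi,\mu)\geq0$,
contrary to hypothesis.\qed

\section{Comparison with other systems}\label{S:six}

\subsection{Eigenvalue inequalities}
By~\eqref{E:slice}, the inequalities~\eqref{E:ineq} with $Q$ maximal restrict on a slice
of $\calO^s$ to eigenvalue inequalities for $L^{ss}$.
This is why irredundancy can be taken from~\cite{KTW,Re}.
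Sufficiency cannot be transferred in this way, because Schubert positions need not lie
on the slice.

\subsection{Symplectic and orthogonal groups}
Belkale and Kumar~\cite{BK10} reduce the Horn problem for their product on the isotropic
Grassmannians of types $B$ and $C$ to feasibility on Lagrangian Grassmannians, and then
invoke~\cite{PS}.
Theorem~\ref{T:main} may be used in its place.

Since $OG(n{+}1)$ and $LG(n)$ have the same feasible positions~\cite[\S4.5]{PS}, our
subsystem for $LG(n)$ also decides feasibility on $OG(n{+}1)$.
The system that Theorem~\ref{T:main} gives directly for the orthogonal Grassmannian uses
subspaces $K$ of both parities.
We have not decided whether those of even codimension, with multiplicity one, already
suffice.

\subsection{Integer points}
Theorem~\ref{T:main}(ii) concerns real points, as does~\cite{KTW}.
One may ask instead for a subsystem that is minimal among those with the same
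\emph{integer} solutions.
Such a subsystem can be smaller than ours, as it is for odd quadrics~\cite[\S4.3]{PS},
and it need not be unique.

For example, take $LG(3)$ and $s=2$.
The inequalities with $Q\neq L$ are indexed by the proper non-empty subsets
$I\subset\{1,2,3\}$.
They count the boxes $(a,b)$ of the shifted diagram of $\pi_1$ with $a,b\in I$, and those
of $\pi_2$ with $4-a,4-b\in I$.
Only two infeasible pairs satisfy the codimension inequality.
The pair $(3,3)$ violates only the inequality for $I=\{1,3\}$.
The pair $(21,21)$ violates those for $\{2\}$, $\{1,2\}$, and $\{2,3\}$.
So there are three minimal subsystems.

We do not classify the minimal subsystems in this sense.
When $\calM=M(P)$ is allowed in Theorem~\ref{T:main}, one of them is contained in
$\Sigma$.
For the Grassmannians of Theorem~\ref{T:Gr}, each of them uses an intersection number of
at least $t$.

\appendix
\section{Representations of the quiver $\widetilde E_6$}

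We use the following standard facts about the quiver of Section~\ref{S:four};
see~\cite{ASS,CB}.
Let $\tau$ be the Auslander--Reiten translate, and let $P(v)$ and $I(v)$ be the
indecomposable projective and injective representations at a vertex $v$.
Let $\delta$ be the dimension vector with entries $1,2,3$ at $x_i,y_i,c$, and put
$\partial M:=\langle M,\delta\rangle$, so that $\partial P(v)=\delta_v$.

\begin{enumerate}
\item[\bf 1.] $\Ext^1$ is right exact in each variable.
 We have $\Ext^1(M,N)^*\simeq\Hom(N,\tau M)$ and $\Hom(\tau^{-1}M,N)\simeq\Hom(M,\tau N)$.
\item[\bf 2.] An indecomposable $M$ is preprojective, that is, of the form
 $\tau^{-j}P(v)$, if and only if $\partial M>0$.
 Every subrepresentation of a preprojective representation is a sum of preprojectives.
\item[\bf 3.] On preprojectives, $\tau^{-1}$ preserves $\Hom$, $\Ext^1$, and $\partial$.
 Iterating the Coxeter transformation gives
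 $\underline{\dim}\,\tau^{-6}M=\underline{\dim}\,M+(\partial M)\,\delta$.
\item[\bf 4.] The indecomposables that vanish at $c$ are $I(x_i)$, $I(y_i)$, and
 $\tau I(x_i)$.
 None is preprojective, so by {\bf 2} the arrows of a preprojective are injective.
\item[\bf 5.] Let $M$ be indecomposable and not projective, and let
 $\xi\in\Ext^1(M,\tau M)$ be the class of the almost split sequence.
 Its pullback along $N\to M$ is zero unless this map is a split surjection.
 Its pushout along $\tau M\to N$ is zero unless this map is a split injection.
\end{enumerate}

For $t\geq1$, define
\[
  D_0:=\tau^{-6t}P(c)\,,\qquad K_0:=\tau^{-1}D_0\,,\qquad S:=\tau^{-6t}P(x_1)\,,
\]
and define $E$ and $F$ by~\eqref{E:EF}.

\begin{alemma}\label{L:ext}
These representations have the dimensions in~\eqref{E:dims}.
Each has only scalar endomorphisms, and
$\Hom(K_0,S)=\Hom(K_0,D_0)=\Hom(S,D_0)=0$.
The only non-zero extension group among them is $\Ext^1(K_0,D_0)=\CC$.
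\end{alemma}

\begin{proof}
By {\bf 3} it suffices to compute with $t=0$.
Then $D_0$ is a line with all three flags zero.
The representation $S$ is a line with $S_{x_1}=S_c$ and the other two flags zero.
The representation $K_0$ is a plane with three distinct lines at $y_1,y_2,y_3$ and with
zero at each $x_i$.
We have $\partial D_0=\partial K_0=3$ and $\partial S=1$, which gives~\eqref{E:dims}.
The statements about homomorphisms are immediate.
Finally, $D_0$ and $S$ are projective, while $\Ext^1(K_0,N)$ is dual to $\Hom(N,D_0)$.
\end{proof}

Let $\calW$ be the category of representations $M$ with
$\Hom(K_0,M)=\Ext^1(K_0,M)=0$.
By {\bf 1} and the long exact sequences, it is closed under summands, images, kernels,
and cokernels.
It contains $S$.

\begin{alemma}\label{L:simple}
$S$ is a simple object of $\calW$.
\end{alemma}

\begin{proof}
Suppose that $0\neq S'\subsetneq S$ with $S'\in\calW$.
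By {\bf 2}, $\partial S'\geq1=\partial S$.
So $S/S'$ has an indecomposable summand $M\in\calW$ with $\partial M\leq0$.
As $M$ is not preprojective, $N:=\tau^{6t+1}M$ is indecomposable and $M=\tau^{-6t-1}N$.
By {\bf 1},
\[
  N_c\ =\ \Hom(P(c),N)\ \simeq\ \Hom(K_0,M)\ =\ 0\,.
\]
Then $\tau^{-2}N=0$ by {\bf 4}, so $M=0$, a contradiction.
\end{proof}

\begin{alemma}\label{L:sub}
Let $K\subset E$ and $C\subset F$ be subrepresentations with $\langle K,F/C\rangle<0$.
Then $K$ is $K_0$ or $E$, and $C=S\otimes U$ for a subspace $U\subset\CC^2$.
\end{alemma}

\begin{proof}
Put $D:=F/C$.
By Lemma~\ref{L:ext}, $\Ext^1(E,F)$ is spanned by the almost split class
$\xi\in\Ext^1(K_0,D_0)$.
By {\bf 1}, it surjects onto $\Ext^1(K,D)$.
The hypothesis therefore says that $\xi$ has non-zero image, that $\Ext^1(K,D)=\CC$, and
that $\Hom(K,D)=0$.

By {\bf 5}, the projection $K\to K_0$ has a section.
As $\Hom(K_0,S)=0$, the image of this section is the summand $K_0$ of $E$.
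So $K=K_0\oplus K'$ with $K'\subset S$.
Likewise $D_0\to D$ has a retraction.
As $\Hom(S,D_0)=0$, the composite $F\to D\to D_0$ is the projection.
So $C\subset S\otimes\CC^2$, and $D=D_0\oplus D'$ with $D':=(S\otimes\CC^2)/C$.

We have $\Hom(K_0,K')\subset\Hom(K_0,S)=0$, and $\Ext^1(K_0,K')$ is dual to
$\Hom(K',D_0)=0$.
Thus $K'\in\calW$.
Also $\Hom(K_0,D')=0$, and $\Ext^1(K_0,D')=0$ because $D'$ is a quotient of
$S\otimes\CC^2$.
Thus $D'\in\calW$, and hence $C\in\calW$.
The result now follows from Lemma~\ref{L:simple}.
\end{proof}

\end{document}
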